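\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[The product theorem for real Milnor fibres]{A short proof of the product theorem for real Milnor fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F=(\phi,g):(\R^n,0)\to(\R^{k-1}\times\R,0)$ be an analytic germ with Milnor's conditions (a) and (b). Dutertre and Ara\'ujo dos Santos showed that the Milnor fibre of $\phi$ is homeomorphic to the product of the Milnor fibre of $F$ with $[-1,1]$. We prove this by writing down the projection onto $[-1,1]$. The proof uses the Curve Selection Lemma and Ehresmann's theorem, and nothing else. The same projection gives their formulae for the Euler characteristics of the links.
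\end{abstract}

\maketitle

\section{Introduction}

In \cite{Mi} Milnor attached a fibration to each real polynomial map with an isolated critical point. On page 100 he conjectured that forgetting one component of the map multiplies the fibre by an interval. The conjecture was proved in King's thesis \cite{Ki} and was also studied by Jacquemard \cite{Ja}; for these two works we rely on the accounts in \cite{MS} and \cite{DA}.

For non-isolated singularities, Massey \cite{Ma} showed that the fibration exists under two hypotheses, called Milnor's conditions (a) and (b). Dutertre and Ara\'ujo dos Santos then established the conjecture in this generality.

\begin{theorem}[\cite{DA}, Theorem 6.1]\label{main}
Let $F=(\phi,g):(\R^n,0)\to(\R^{k-1}\times\R,0)$, $2\le k\le n-1$, be an analytic germ satisfying conditions $(a)$ and $(b)$, with Milnor fibre $M_F$. For $0<\|\delta\|\ll\epsilon\ll1$, the Milnor fibre $M_\phi=\phi^{-1}(\delta)\cap B_\epsilon$ is homeomorphic to $M_F\times[-1,1]$.
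\end{theorem}

Their proof locates the critical points of $g$ on $\partial M_\phi$ with a \L ojasiewicz inequality and sorts them into inward and outward ones with the Curve Selection Lemma. It then applies Morse theory for manifolds with boundary to the two halves $\{g\ge0\}$ and $\{g\le0\}$. They go on to compute the Euler characteristics of the links defined by the components of $F$. This requires in addition Milnor's deformation of the tube onto the sphere, Durfee's neighbourhoods and Morse theory with corners.

A shorter argument appears in \cite[Section 3]{MS}, \cite[Corollary 3.3]{CT} and \cite[Section 2]{AMRSS}: the Milnor fibration of $F$ is trivial over a segment $\{\delta\}\times[-\eta,\eta]$. Since $\eta$ must be small in terms of $\epsilon$, this describes only the slab $M_\phi\cap\{|g|\le\eta\}$, and it remains to compare the slab with $M_\phi$. On the whole of $M_\phi$ the function $g$ is in general not a fibration (Example \ref{cusp}).

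Our observation is that another function is one. We fill the half-plane in which $(g,\|x\|^2)$ takes its values with a fan of disjoint rays $R_s$, $-1\le s\le1$, and let $\sigma(x)$ be the index of the ray through the image of $x$. A rank computation shows that Ehresmann's theorem applies to $\sigma$ on all of $M_\phi$, and the central fibre is $M_F$. No \L ojasiewicz inequality, Morse theory or gluing is needed.

The one analytic input is Lemma \ref{curve}. It is a variant of \cite[Corollary 3.4]{Mi}, and it carries the sign information that \cite{DA} obtains in Lemmas 3.1, 3.3 and 5.4. Pulling back a family of lines is in the spirit of the canonical pencils of \cite{CSS}, where the lines pass through the origin of the target. The use of compactly supported Euler characteristics for the links comes from \cite[Section 4]{MS}.

Section 2 fixes the notation, Section 3 contains the lemma, and Section 4 proves Theorem \ref{main}. In Sections 5 and 6 we deduce the formulae of \cite{DA} for links and for sets given by sign conditions. Section 7 gives the example.

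\section{Milnor's conditions and Ehresmann's theorem}

Let $F=(f_1,\ldots,f_k):(\R^n,0)\to(\R^k,0)$, $1\le k\le n-1$, be analytic on an open neighbourhood $U$ of $0$. Put $V=F^{-1}(0)$ and $\rho(x)=\|x\|^2$. Let $\Sigma_F$ and $\Sigma_{F,\rho}$ be the sets where $F$ and $(F,\rho)$ fail to be submersions. The closed ball of radius $\epsilon$ about $0$ is $B_\epsilon$, and its boundary is $S_\epsilon$.

\begin{definition}[\cite{Ma}]
Milnor's conditions are the inclusions of germs at $0$
$$\text{(a)}\quad\Sigma_F\subset V,\qquad\qquad\text{(b)}\quad V\cap\overline{\Sigma_{F,\rho}\setminus V}\subset\{0\}.$$
\end{definition}

We assume both throughout, and take $\epsilon>0$ so small that they hold on $B_\epsilon\subset U$. By (b), $F$ has no zero on the compact set $S_\epsilon\cap\overline{\Sigma_{F,\rho}\setminus V}$. So for every small enough $\eta>0$,
\begin{equation}\label{b}
(F,\rho)\text{ is a submersion at each }x\in S_\epsilon\text{ with }0<\|F(x)\|<2\eta.
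\end{equation}

We use Ehresmann's theorem \cite{Eh} in the following standard form.

\begin{theorem}\label{ehr}
Let $P$ be a smooth manifold, possibly with boundary, let $T\subset\R$ be an interval, and let $H_s:P\to\R^q$, $s\in T$, be a smooth family of maps. Put $W=\{(p,s):H_s(p)=0\}$. Suppose that the projection $W\to T$ is proper, and that $0$ is a regular value of every $H_s$ and of its restriction to $\partial P$. Then $W\to T$ is a trivial fibration.
\end{theorem}

The Milnor fibres of $F$ are the compact manifolds $F^{-1}(y)\cap B_\epsilon$ with $0<\|y\|<2\eta$. By (a), (\ref{b}) and Theorem \ref{ehr}, their diffeomorphism type does not change when $y$ moves along a path. Hence there is a single Milnor fibre $M_F$ if $k\ge2$, and one for each sign of $y$ if $k=1$.

\section{A consequence of the Curve Selection Lemma}

Write $\phi=(f_1,\ldots,f_{k-1})$ and $g=f_k$. If $k=1$, then $\phi$ is the map to $\R^0=\{0\}$. The Curve Selection Lemma \cite{Lo1} says that if $p$ lies in the closure of a semi-analytic set $A$, then there is an analytic arc $c$ with $c(0)=p$ and $c(u)\in A$ for small $u>0$.

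\begin{lemma}\label{curve}
If $\epsilon$ is small enough, then for all $t\in[0,1]$ the forms
\begin{equation}\label{forms}
df_1,\ \ldots,\ df_{k-1},\ (1-t)\,d(g^2)+t\,d\rho
\end{equation}
are linearly independent at each $x\in B_\epsilon$ with $\phi(x)=0$ and $g(x)\ne0$.
\end{lemma}

\begin{proof}
The pairs $(x,t)\in U\times[0,1]$ such that $\phi(x)=0$, $g(x)\neq0$ and the forms are dependent make up a semi-analytic set. If the lemma is false, there is an analytic arc $(x(u),t(u))$ with $x(0)=0$ which lies in this set for small $u>0$. By (a), the first $k-1$ forms are independent at $x(u)$, so the last one is a combination of them. They all vanish on $x'(u)$, because $\phi\circ x=0$. Therefore
$$(1-t(u))\,(g^2\circ x)'(u)+t(u)\,(\rho\circ x)'(u)=0.$$
But $g^2\circ x$ and $\rho\circ x$ are analytic, zero at $u=0$ and positive for $u>0$. So both derivatives are positive for small $u>0$, a contradiction.
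\end{proof}

Fix such an $\epsilon$, and then $\eta$ as in (\ref{b}). The pairs $(x,t)\in B_\epsilon\times[0,1]$ such that $|g(x)|\ge\eta/2$ and the forms are dependent make up a compact set. By the lemma, $\phi$ has no zero on it. So for every small enough $\delta_0\in(0,\eta]$ and all $t\in[0,1]$,
\begin{equation}\label{c}
\text{the forms (\ref{forms}) are independent on }B_\epsilon\cap\{\|\phi\|\le\delta_0,\ |g|\ge\eta/2\}.
\end{equation}

\begin{corollary}[\cite{DA}, Lemma 4.1]\label{inherit}
For every non-empty $I\subset\{1,\ldots,k\}$, the map $f_I=(f_i)_{i\in I}$ satisfies $(a)$ and $(b)$.
\end{corollary}

\begin{proof}
By induction it suffices to treat $\phi$. Condition (a) holds since $\Sigma_\phi\subset\Sigma_F\subset V$. Let $x\in B_\epsilon$ be a zero of $\phi$ in the closure of $\Sigma_{\phi,\rho}\setminus\phi^{-1}(0)$. Then $x\in\Sigma_{\phi,\rho}$, so $g(x)=0$ by the lemma with $t=1$. Thus $x\in V\cap\overline{\Sigma_{F,\rho}\setminus V}$, and $x=0$.
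\end{proof}

\section{Topology of the Milnor fibre}

Choose a smooth non-decreasing function $\alpha:\R\to\R$ whose zero set is $[-\frac12,\frac12]$. For $s\in[-1,1]$, let $R_s$ be the ray in $\R^2$ parametrized by
$$\gamma(s,r)=\big(\eta s+r\alpha(s),\ \epsilon^2-r(1-s^2)\big),\qquad r\ge0.$$

\begin{center}
\begin{tikzpicture}[scale=0.9]
\draw[dashed] (-2,0)--(2,0);
\draw[very thick] (0,0)--(0,-1.8) node[below] {$R_0$};
\foreach \e in {-1,1}{
 \draw (0.5*\e,0)--(0.5*\e,-1.8);
 \draw (\e,0)--(\e,-1.8);
 \draw (1.3*\e,0)--(1.9*\e,-1.8);
 \draw (1.6*\e,0)--(3.5*\e,-1.8);
 \draw (1.8*\e,0)--(4.5*\e,-1);
 \draw[very thick] (2*\e,0)--(4.5*\e,0);
 \fill (2*\e,0) circle (2pt);}
\node[above] at (-4.1,0) {$R_{-1}$};
\node[above] at (4.1,0) {$R_1$};
\node[above] at (-2,0) {$(-\eta,\epsilon^2)$};
\node[above] at (2,0) {$(\eta,\epsilon^2)$};
\end{tikzpicture}
\end{center}

These rays partition the half-plane $\Pi=\R\times(-\infty,\epsilon^2]$. Indeed, the edge of $\Pi$ consists of $R_{-1}$, $R_1$ and the initial points of the other rays. The line at depth $h>0$ below the edge meets each $R_s$ with $|s|<1$ once, at the abscissa $\eta s+h\alpha(s)/(1-s^2)$, and this abscissa increases strictly from $-\infty$ to $+\infty$ with $s$. Moreover $\gamma$ is proper, because $\alpha(s)$ and $1-s^2$ have no common zero. So $\gamma:[-1,1]\times[0,\infty)\to\Pi$ is a homeomorphism.

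Define a continuous function $\sigma:B_\epsilon\to[-1,1]$ by
$$\big(g(x),\rho(x)\big)\in R_{\sigma(x)}.$$
It has the same sign as $g$, and
\begin{equation}\label{levels}
\begin{aligned}
\{\sigma=s\}&=B_\epsilon\cap\{g=\eta s\}\quad\text{for }|s|\le\tfrac12,\\
\{\sigma=\pm1\}&=S_\epsilon\cap\{\pm g\ge\eta\}.
\end{aligned}
\end{equation}

\begin{proposition}\label{fib}
If $0<\|\delta\|\le\delta_0$, then $\sigma:\phi^{-1}(\delta)\cap B_\epsilon\to[-1,1]$ is a topologically trivial fibration. If $\delta=0$, the same holds over $(0,1]$.
\end{proposition}

\begin{proof}
On $P=U\times[0,\infty)$ consider the maps
$$H_s(x,r)=\big(\phi(x)-\delta,\ (g(x),\rho(x))-\gamma(s,r)\big)\in\R^{k-1}\times\R^2,\qquad s\in[-1,1].$$
The zero set $W$ of this family is the graph of $\gamma^{-1}\circ(g,\rho)$ over $\phi^{-1}(\delta)\cap B_\epsilon$. So $W$ is homeomorphic to this compact set, and the projection $W\to[-1,1]$ corresponds to $\sigma$. It remains to check the regularity required by Theorem~\ref{ehr}. Let $H_s(x,r)=0$, where $(\delta,s)\ne(0,0)$. Then $x\notin V$, since $g(x)$ has the sign of $s$.

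\emph{The restriction to $\partial P$.} If $r=0$, then $x\in S_\epsilon$ and $F(x)=(\delta,\eta s)$. So $H_s(\cdot,0)$ is a submersion at $x$ by (\ref{b}).

\emph{The map $H_s$.} The non-zero vector $\partial H_s/\partial r=(0,-\alpha(s),1-s^2)$ spans the kernel of the linear surjection $(y,a,b)\mapsto(y,(1-s^2)a+\alpha(s)b)$. Hence $H_s$ is a submersion at $(x,r)$ if and only if
$$df_1,\ \ldots,\ df_{k-1},\ \omega=(1-s^2)\,dg+\alpha(s)\,d\rho$$
are independent at $x$. If $|s|\le\frac12$, then $\omega$ is a non-zero multiple of $dg$, and (a) applies. If $|s|>\frac12$, then $|g(x)|\ge\eta/2$ and $g(x)\alpha(s)>0$. In this case
$$2g(x)\,\omega=(1-s^2)\,d(g^2)+2g(x)\alpha(s)\,d\rho$$
is a positive multiple of the last form in (\ref{forms}) for some $t\in[0,1]$, and (\ref{c}) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $0<\|\delta\|\le\delta_0$, the fibration $\sigma:M_\phi\to[-1,1]$ is trivial. By (\ref{levels}), its fibre over $0$ is $F^{-1}(\delta,0)\cap B_\epsilon=M_F$.
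\end{proof}

By Corollary \ref{inherit}, we can forget the components one after another.

\begin{corollary}\label{cube}
If $k\ge2$ and $\#I=l\ge1$, then every Milnor fibre of $f_I$ is homeomorphic to $M_F\times[-1,1]^{k-l}$. In particular its Euler characteristic is $\chi(M_F)$.
\end{corollary}

\section{Topology of the links}

From now on $k\ge2$. We choose $\epsilon$, then $\eta$, then $\delta_0$, small enough for all the maps $f_I$ and all orderings of their components. Put $\mathcal L_I=f_I^{-1}(0)\cap S_\epsilon$ and $\mathcal L_\emptyset=S_\epsilon$.

Let $\chi_c$ be the Euler characteristic with compact supports. Finitely many semi-analytic subsets of $S_\epsilon$ can be triangulated simultaneously \cite{Lo2}. So $\chi_c$ is defined on the locally closed ones, is additive over finite partitions, and equals $\chi$ on the compact ones. If such a set is a $d$-manifold without boundary, then $\chi_c=(-1)^d\chi$ by Poincar\'e duality modulo $2$.

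\begin{lemma}\label{page}
If $\#I=l\geq 0$ and $j\notin I$, then $Z=\mathcal L_I\cap\{f_j>0\}$ is a manifold without boundary of dimension $n-l-1$, homotopy equivalent to $M_F$.
\end{lemma}

\begin{proof}
Apply Sections 2--4 to $(\phi,g)=(f_I,f_j)$. Lemma \ref{curve} with $t=1$ shows that $Z$ is a manifold of the stated dimension. By (\ref{b}), Theorem \ref{ehr} applies to the maps $(\phi,g-s)$ on $S_\epsilon$, for $0<s\le\eta$. So $Z\cap\{g\le\eta\}$ is a product over $(0,\eta]$, and $Z$ retracts by deformation onto $Z\cap\{g\ge\eta\}$. By (\ref{levels}), this is the fibre over $1$ of $\sigma$ on $\phi^{-1}(0)\cap B_\epsilon$. By Proposition \ref{fib}, it is homeomorphic to the fibre over a small $s>0$, which is a Milnor fibre of $(f_I,f_j)$. Now use Corollary \ref{cube}.
\end{proof}

\begin{theorem}[\cite{DA}, Theorem 7.4]\label{links}
If $\#I=l$, then
$$\chi(\mathcal L_I)=\chi(S^{n-1})+(-1)^n\big(1-(-1)^l\big)\chi(M_F).$$
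Thus for $n$ even, $\chi(\mathcal L_I)$ is $2\chi(M_F)$ or $0$ according as $l$ is odd or even. For $n$ odd, it is $2-2\chi(M_F)$ or $2$ respectively.
\end{theorem}

\begin{proof}
The case $l=0$ is trivial. For $j\notin I$, split $\mathcal L_I$ according to the sign of $f_j$. Lemma \ref{page}, applied to $f_j$ and to $-f_j$, gives
$$\chi(\mathcal L_I)=\chi(\mathcal L_{I\cup\{j\}})+2(-1)^{n-l-1}\chi(M_F),$$
and the formula follows by induction on $l$.
\end{proof}

\section{Topology of sets given by sign conditions}

\begin{lemma}\label{signs}
For $(\phi,g)=(f_I,f_j)$, the trivializations in Proposition \ref{fib} and in the proof of Lemma \ref{page} can be chosen to preserve the sign $(+$, $-$ or $0)$ of every $f_i$ with $i\notin I\cup\{j\}$.
\end{lemma}

\begin{proof}
The trivialization in Theorem \ref{ehr} is the flow of a lift of $\partial/\partial s$ to $W$ which is tangent to $\partial P\times T$. This lift is glued from local ones by a partition of unity. Given a point of $W$, let $K$ be the set of those $i\notin I\cup\{j\}$ for which $f_i$ vanishes there. Appending $f_K$ to the family $H_s$ gives the corresponding family for $(f_{I\cup K},f_j)$ and the value $(\delta,0)$, whose regularity we have already checked. So the local lift can be chosen to annihilate $f_K$, on a neighbourhood where the remaining $f_i$, $i\notin I\cup K\cup\{j\}$, have no zero. For each $i\notin I\cup\{j\}$, the glued field then annihilates $f_i$ near $\{f_i=0\}$, and its flow preserves the sign of $f_i$.
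\end{proof}

\begin{proposition}[compare \cite{DA}, Proposition 8.1]\label{orthant}
Let $\#I=l\ge1$ and $0<\|\delta\|\le\delta_0$. Impose on some of the $f_j$, $j\notin I$, one condition each among $>0$, $\ge0$, $<0$, $\le0$. The resulting subset of $f_I^{-1}(\delta)\cap B_\epsilon$ is homotopy equivalent to $M_F$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{fib} and Lemma \ref{signs} to each $j\notin I$ in turn. Since $\sigma$ has the sign of $g$, we get a homeomorphism of $f_I^{-1}(\delta)\cap B_\epsilon$ onto $M_F\times[-1,1]^{k-l}$ under which the $f_j$ have the signs of the coordinates of the cube. The subset becomes the product of $M_F$ with a non-empty convex set.
\end{proof}

\begin{theorem}[\cite{DA}, Theorem 8.3]
Let $I$ and $K$ be disjoint subsets of $\{1,\ldots,k\}$ with $K\ne\emptyset$, and let $e_j=\pm1$ for $j\in K$. Then
$$\chi\big(\mathcal L_I\cap\{e_jf_j\ge0,\ j\in K\}\big)=\chi(S^{n-1})+(-1)^n\chi(M_F).$$
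This is $\chi(M_F)$ for $n$ even and $2-\chi(M_F)$ for $n$ odd.
\end{theorem}

\begin{proof}
We may assume that all $e_j=1$. Put $l=\#I$ and $m=\#K$. The set is the disjoint union of $\mathcal L_{I\cup K}$ and the sets
$$Z_J=\mathcal L_{I\cup J}\cap\{f_j>0,\ j\in K\setminus J\},\qquad J\subsetneq K.$$
Pick $j\in K\setminus J$ and run the proof of Lemma \ref{page} for $(f_{I\cup J},f_j)$, with the trivializations of Lemma \ref{signs}. It shows that $Z_J$ is a manifold of dimension $n-l-\#J-1$, homotopy equivalent to one of the sets of Proposition \ref{orthant}, and so to $M_F$. Hence
$$\sum_{J\subsetneq K}\chi_c(Z_J)=\sum_{J\subsetneq K}(-1)^{n-l-\#J-1}\chi(M_F)=(-1)^{n-l-m}\chi(M_F).$$
Adding the value of $\chi(\mathcal L_{I\cup K})$ from Theorem \ref{links} gives the result.
\end{proof}

\section{An example}

We end by showing that $\sigma$ cannot be replaced by $g$ in Proposition \ref{fib}. Already for $F=(x_1,\ldots,x_k)$, the extreme levels of $g$ on the ball $M_\phi$ are points, while $M_F$ is a ball of dimension $n-k$. The topology can also change at intermediate levels.

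\begin{example}\label{cusp}
Let $\phi$ and $g$ be the real and imaginary parts of $f=z_1^2+z_2^3$ on $\mathbb C^2$. The critical point is isolated, so (a) and (b) hold, and $M_F$ is connected \cite{Mi}. Let $\epsilon<1$ and $0<\delta\ll\epsilon^3$, and choose a real $\tau$ such that $c=\delta+i\tau$ satisfies $\epsilon^3<|c|<\epsilon^2$. On $f^{-1}(c)\cap B_\epsilon$ we have $|z_1^2-c|\le\epsilon^3<|c|$. So $z_1$ lies in the preimage, under squaring, of a disc which misses $0$. This preimage has two components, and both are reached, at the points $(\pm\sqrt c,0)$. Thus the level $\{g=\tau\}$ of $M_\phi$ is disconnected, while the level $\{g=0\}$ is connected. The same is true in the open ball.
\end{example}

\begin{thebibliography}{AMRSS}

\bibitem[AMRSS]{AMRSS} R. Ara\'ujo dos Santos, A. Menegon, M. Ribeiro, J. Seade and I. D. Santamaria Guar\'in, \emph{On the topology of the Milnor boundary for real analytic singularities}, arXiv:2308.16428.

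\bibitem[CT]{CT} Y. Chen and M. Tib\u{a}r, \emph{On singular maps with local fibration}, arXiv:2212.05826.

\bibitem[CSS]{CSS} J. L. Cisneros-Molina, J. Seade and J. Snoussi, \emph{Refinements of Milnor's fibration theorem for complex singularities}, arXiv:0712.2440.

\bibitem[DA]{DA} N. Dutertre and R. Ara\'ujo dos Santos, \emph{Topology of real Milnor fibrations for non-isolated singularities}, arXiv:1211.6233. Statement numbers refer to the version of November 2012.

\bibitem[Eh]{Eh} C. Ehresmann, \emph{Les connexions infinit\'esimales dans un espace fibr\'e diff\'erentiable}, Colloque de topologie (espaces fibr\'es), Bruxelles, 1950, 29--55.

\bibitem[Ja]{Ja} A. Jacquemard, \emph{On the fiber of the compound of a real analytic function by a projection}, Boll. Unione Mat. Ital. Sez. B (8) \textbf{2} (1999).

\bibitem[Ki]{Ki} H. C. King, Ph.D. thesis, University of California, Berkeley.

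\bibitem[Lo1]{Lo1} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, IHES lecture notes, 1965.

\bibitem[Lo2]{Lo2} S. \L ojasiewicz, \emph{Triangulation of semi-analytic sets}, Ann. Scuola Norm. Sup. Pisa \textbf{18} (1964), 449--474.

\bibitem[Ma]{Ma} D. B. Massey, \emph{Real analytic Milnor fibrations and a strong \L ojasiewicz inequality}, in: Real and complex singularities, London Math. Soc. Lecture Note Ser. 380, Cambridge Univ. Press, 2010; arXiv:math/0703613.

\bibitem[MS]{MS} A. Menegon Neto and J. Seade, \emph{On the L\^e-Milnor fibration for real analytic maps}, arXiv:1604.08489.

\bibitem[Mi]{Mi} J. Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton Univ. Press, 1968.

\end{thebibliography}

\end{document}
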